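\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,amsthm}
\usepackage[capitalize]{cleveref}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Regularised transport to an arbitrary target]{Pointwise sparsity and uniform regularity of regularised optimal transport to an arbitrary target}
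\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study optimal transport with entropic or $L^p$-regularisation, $1<p\le 2$, from a log-concave density on a convex body to an arbitrary compactly supported measure. We show that sharp concentration of the plan, and gradient bounds that are uniform in the regularisation parameter, hold at every point at which the Brenier map is differentiable with invertible derivative. Nothing else is required of the map or of the target. In particular, these estimates hold almost everywhere for every absolutely continuous target, and the Hessians of the entropic potentials converge almost everywhere to the Hessian of the Brenier potential. If the Brenier map is bi-Lipschitz, the estimates are uniform up to the boundary. In the entropic case we also treat targets carried by submanifolds, and we show that a Lipschitz Brenier map need not have uniformly Lipschitz regularisations.

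The main tool is a Calder\'on--Zygmund estimate for the linearised optimality system. It follows from Pr\'ekopa's theorem and requires no ellipticity.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda,\mu$ be compactly supported probability measures on $\R^d$ and let $P=\lambda\otimes\mu$. For $p\in[1,2]$ and $\e>0$, we are concerned with the minimiser $\pi_\e$ of
\begin{equation}\label{problem}
\min_{\pi\in\Pi(\lambda,\mu)}\int\frac12|x-y|^2\dd\pi+\e\int h_p\Big(\frac{\mathrm d\pi}{\mathrm dP}\Big)\dd P,\tag{ROT}
\end{equation}
where $h_1(z)=z\log z-z$ and $h_p(z)=z^p/p$ for $p>1$. The entropic case $p=1$ underlies Sinkhorn's algorithm \cite{Cut13}. The case $p>1$ is used because its minimisers are sparse \cite{BSR18}. We denote by $\pi_\e^x$ the conditional law of $y$ given $x$, and by
\[
T_\e(x)\coloneqq\int y\dd\pi_\e^x(y)
\]
the regularised transport map. One expects $\pi_\e$ to blur the Brenier map $T=\nabla u_0$ on the length-scale
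\[
\ell\coloneqq\e^{\frac1{d(p-1)+2}}.
\]
Two questions arise. Does $\pi_\e^x$ concentrate within distance $\ell$ of $T(x)$? Does $T_\e$ inherit the regularity of $T$, uniformly in $\e$? Uniform Lipschitz bounds are, for instance, the input to sharp stability estimates for entropic maps \cite{DNP25} and to fast rates for Sinkhorn's algorithm \cite{CDV24}.

For $p=1$, such bounds were first obtained under curvature conditions on both marginals \cite{CP23,GS25}. Gvalani and Koch \cite{GK26}, whose parameter $\e^2$ is a multiple of our $\e$, proved interior Hessian bounds on the potentials for all $p\in[1,2]$. They assume that both densities are H\"older continuous and bounded below, and that $T$ is a $C^{1,\alpha}$-diffeomorphism. Under the same assumptions, $\supp\pi_\e^x$ is comparable to a ball of radius $\ell$ in the interior \cite{GGK26}, and both facts persist up to $C^{1,\alpha}$-boundaries \cite{CKX26}. For $p=2$, $C^{1,\alpha}$-densities and smooth uniformly convex domains, Gonz\'alez-Sanz and Nutz \cite{GN26a,GN26b} locate this ball within distance $C\ell$ of $T(x)$ and identify its limiting shape. Related results under two-sided density bounds appear in \cite{Spa26}. For rougher data, we only know of estimates that are integrated over $x$ \cite{CGN26,KW26} or, apart from self-transport, do not reach the scale $\ell$ \cite{WX24}.

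The arguments in \cite{GK26,CKX26,GN26a} are perturbative: on small scales, both marginals must be close to Lebesgue measure at a summable rate. In applications the source is often a reference measure of our choosing, while the target is unknown and may have a rough density, a fragmented support or lower dimension. Then $T$ is typically discontinuous, and the regularity that remains is given by Alexandrov's theorem: $T$ is differentiable almost everywhere. The purpose of this paper is to show that this suffices. We work throughout under the following assumption.

\begin{assumption}\label{ass}
$\lambda=e^{-V}1_X\dd x$, where $X\subset\R^d$ is a convex body and $V\colon X\to\R$ is convex with $\osc_XV\le\kappa<\infty$. The target $\mu$ is any probability measure with compact support $Y$.
\end{assumption}

Our main result needs information on $T$ at a single point.

\begin{theorem}\label{thm:main}
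Let $p\in[1,2]$. Suppose that $u_0$ has a second-order Taylor expansion at $x_0\in\operatorname{int}X$ with invertible Hessian $\nabla T(x_0)$. Then there is $C>0$ such that the following hold for $\e\in(0,1]$.
\begin{enumerate}
\item $|T_\e(x_0)-T(x_0)|\le C\ell$, and $T_\e$ is $C$-Lipschitz on $X\cap B_\ell(x_0)$.
\item If $p>1$, then $\supp\pi_\e^{x_0}\subset B_{C\ell}(T(x_0))$, and $\diam\supp\pi_\e^{x_0}\ge\ell/C$ for small $\e$.
\item If $p=1$, then $\nabla T_\e(x_0)\to\nabla T(x_0)$ as $\e\to0$, and the law of $(y-T(x_0))/\sqrt\e$ under $\pi_\e^{x_0}$ converges to the centred Gaussian with covariance $\nabla T(x_0)$.
\end{enumerate}
In particular, if $\mu$ is absolutely continuous, these conclusions hold at almost every $x_0\in X$.
\end{theorem}

The last sentence follows from the rest, since the hypothesis holds almost everywhere when $\mu$ is absolutely continuous \cite[Theorem 4.4]{McC97}. The density of $\mu$ may be any integrable function, and $Y$ may have empty interior. Under a global hypothesis we obtain uniform constants.

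\begin{theorem}\label{thm:global}
Let $p\in[1,2]$ and suppose that $\Lambda^{-1}\le\nabla^2u_0\le\Lambda$ in $X$. Then there is $C=C(d,p,\kappa,\Lambda,X)$ such that for all $\e\in(0,1]$,
\[
\sup_X|T_\e-T|\le C\ell,\qquad \operatorname{Lip}(T_\e;X)\le C.
\]
If $p>1$, then $\supp\pi_\e^x\subset B_{C\ell}(T(x))$ and $\diam\supp\pi_\e^x\ge\ell/C$ for every $x\in X$.
\end{theorem}

Here $X$ may have corners, $Y$ need not be convex and the density of $\mu$ need not be continuous. For $p=1$, the map $T_\e$ is the gradient of the potential, which is the map studied in \cite{GK26}. For $p>1$ the two differ, see \cref{rem:gradient}.

In the entropic case, non-degeneracy can be replaced by an affine invariant condition. Let $u_0^*(y)=\max_{x\in X}(x\cdot y-u_0(x))$ and $D(x,y)\coloneqq u_0(x)+u_0^*(y)-x\cdot y\ge0$.

\begin{theorem}\label{thm:entropic}
Let $p=1$, $x_0\in X$ and $D(x_0,y_0)=0$. Suppose that for some $\Lambda\ge1$,
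\begin{equation}\label{eq:young}
|(x-x_0)\cdot(y-y_0)|\le\tfrac12D(x,y_0)+\Lambda D(x_0,y)\qquad\text{for all }(x,y)\in X\times Y.
\end{equation}
Then there is $C=C(d,\kappa,\Lambda)$ such that for all $\e>0$,
\begin{equation}\label{eq:expmoment}
\int\exp\Big(\frac{D(x_0,y)}{2\e}\Big)\dd\pi_\e^{x_0}(y)\le C.
\end{equation}
If in addition $|y-y_0|^2\le MD(x_0,y)$ on $Y$, then $|T_\e(x_0)-y_0|\le C\sqrt{M\e}$ and $|\nabla T_\e(x_0)|\le CM$.
\end{theorem}

Condition \eqref{eq:young} holds whenever $D(\cdot,y_0)$ and $D(x_0,\cdot)$ grow at least quadratically on $X$ and $Y$. It also holds in situations where $\nabla T$ is nowhere invertible.

\begin{corollary}\label{cor:manifold}
Let $p=1$. Suppose that $Y$ lies in an embedded $C^2$-submanifold of $\R^d$ of any dimension, and that $\mu$ is absolutely continuous with respect to its volume measure. Then for almost every $x\in X$,
\[
\sup_{\e>0}\Big(\e^{-1/2}|T_\e(x)-T(x)|+|\nabla T_\e(x)|\Big)<\infty.
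\]
\end{corollary}

It is natural to ask whether $\operatorname{Lip}T$ alone controls $\operatorname{Lip}T_\e$. It does not, so \eqref{eq:young} cannot be dropped from \cref{thm:entropic}.

\begin{theorem}\label{thm:counter}
Let $p=1$, $d\ge2$, and let $\lambda$ be uniform on $[-1,1]^d$. There is $c>0$ such that for every small $\e$ there is a target $\mu$ for which $T$ is the restriction of a $1$-Lipschitz gradient map on $\R^d$, while $|\nabla T_\e(0)|\ge c\log(1/\e)$.
\end{theorem}

We stress that the freedom in the target has a price. Our method uses log-concavity of the source in an essential way, so it does not recover the results of \cite{GK26,CKX26} for general H\"older continuous sources. We also identify the local limit only for $p=1$.

Our approach is to differentiate the optimality system in $\e$, as Delalande \cite{Del22} did for semi-discrete entropic transport. The derivative solves a Poisson equation for a reversible jump process on $Y$. Its generator $L$ is a non-local version of the linearised Monge--Amp\`ere operator. The theory of Caffarelli and Guti\'errez \cite{CG97} does not apply to it, since the Monge--Amp\`ere measure is arbitrary. We use two facts instead.

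First, the right-hand side of the equation behaves like a second derivative of a bounded function, and $L$ satisfies a matching Calder\'on--Zygmund estimate for every target. The $L^2$-bound comes from Pr\'ekopa's theorem and conservation of mass. For $p=1$, the pointwise part of this step is a form of the dimensional Brascamp--Lieb inequality \cite{Har08,BGG18}; for earlier uses of such inequalities in entropic transport see \cite{Del22,CP23,CDV24,GS25}. We pass to a weak $L^1$-bound with the obstacle decomposition that Ouyang, Spector and Stockdale \cite{OSS26} used for the Riesz transform.

Second, control of the potential around one point forces two copies of the process, started near that point, to meet with positive probability on each scale. Here we adapt the truncation estimate of \cite{BG89}, the logarithmic estimate of \cite{Mos61} and the segment inequality of \cite{CC96}. Together, the two facts bound the derivative in $\e$ in terms of the shape of the potential. Integrating in $\e$ then improves the shape, which closes the estimate.

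The paper is organised as follows. \Cref{sec:prelim} introduces the linearised system. The Calder\'on--Zygmund estimate is proved in \cref{sec:CZ} and the decay of oscillation in \cref{sec:decay}. We prove the positive results for $p=1$ in \cref{sec:entropic} and for $p>1$ in \cref{sec:poly}. \Cref{sec:counter} contains the proof of \cref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. Until the end of \cref{sec:decay}, constants depend only on $d$, $p$, $\kappa$ and the parameter $\Lambda$ introduced there. Further dependences are indicated by subscripts. All constants remain bounded as $p\uparrow2$. For $f\colon X\to\R$ we set $f^*(z)=\max_{x\in X}(x\cdot z-f(x))$, $z\in\R^d$. We often use that a homothety of ratio $s\in(0,1)$ with centre in $X$ maps $X$ into itself and multiplies $\lambda$-measures by at least $e^{-\kappa}s^d$.

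\subsection{The potentials}
Let $\varphi(r)=e^r$ if $p=1$. If $p>1$, let $q=1/(p-1)$ and $\varphi(r)=r_+^q$. By duality, see \cite{Nut22,Nut25,GEN25} and \cite[Appendix A]{GK26}, the unique minimiser of \eqref{problem} is
\[
\pi_\e=\varphi(\xi/\e)P,\qquad \xi(x,y)=x\cdot y-u_\e(x)-v_\e(y),
\]
where $u_\e\in C(X)$ and $v_\e\in C(Y)$ solve
\begin{equation}\label{eq:system}
\int\varphi(\xi/\e)\dd\mu(y)=1\quad\text{for all }x\in X,\qquad\int\varphi(\xi/\e)\dd\lambda(x)=1\quad\text{for all }y\in Y.
\end{equation}
Conversely, any solution of \eqref{eq:system} yields the minimiser. The conditional laws are $\pi^x_\e=\varphi(\xi/\e)\mu$ and $\pi^y_\e=\varphi(\xi/\e)\lambda$. The function $u_\e$ is convex, and both potentials are Lipschitz uniformly in $\e$ and $p$. Two solutions have the same $\xi$ on the relatively open set $\{\varphi(\xi/\e)>0\}$, which projects onto the connected set $X$. Hence the potentials are unique up to a constant.

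With a common normalisation at one point, $u_\e\to u_0$ uniformly as $\e\to0$. Indeed, \eqref{eq:system} and the Lipschitz bound give $\max\xi\to0$, while $\int\xi\dd\pi_\e\ge0$. So all limit points are Kantorovich potentials, and these are unique on $X$.

\subsection{The linearised system}
From here until the end of \cref{sec:decay} we assume $p<2$, so that $\varphi\in C^1$, and we drop the index $\e$ from $u,v,\pi$. Set
\[
k(x,y)=\e^{-1}\varphi'(\xi/\e),\qquad w(x)=\int k\dd\mu(y),\qquad\tilde w(y)=\int k\dd\lambda(x).
\]
We write $\av{f}_x=w(x)^{-1}\int fk\dd\mu(y)$ and $\av f_y=\tilde w(y)^{-1}\int fk\dd\lambda(x)$. For $p=1$ these are the means under $\pi^x$ and $\pi^y$. Differentiating \eqref{eq:system} in $x$ gives
\begin{equation}\label{eq:grad}
\nabla u(x)=\av y_x,\qquad\nabla T_\e(x)=\int k\,(y-\nabla u(x))\otimes(y-\nabla u(x))\dd\mu(y).
\end{equation}
We split $\xi=\tau-\Delta$, where
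\[
\tau(y)=u^*(y)-v(y)=\max_X\xi(\cdot,y),\qquad\Delta(x,y)=u(x)+u^*(y)-x\cdot y\ge0,
\]
and we define
\[
(\theta,\hat\Delta)=\big(\e,\ \Delta+\e(V-\inf V)\big)\quad\text{if }p=1,\qquad(\theta,\hat\Delta)=(\tau,\Delta)\quad\text{if }p>1.
\]
The homothety of ratio $1/2$ about a zero of the convex function $\Delta(\cdot,y)$ at least halves $\Delta$. Together with \eqref{eq:system}, this shows that for all $y\in Y$,
\begin{equation}\label{eq:fibre}
\theta\tilde w\sim1,\qquad\av{e^{\hat\Delta/(2\theta)}}_y\lesssim1,\qquad\Delta\le\theta\ \text{ on }\{k>0\}\text{ if }p>1.
\end{equation}

For bounded measurable $b\colon Y\to\R$ we set
\begin{gather*}
Jb(y)=\int k\av b_x\dd\lambda(x),\qquad Lb=\tilde wb-Jb,\\
Kb(y)=\frac1{\theta(y)}\int k\,(b(y)-\av b_x)\,\hat\Delta\dd\lambda(x).
\end{gather*}
The operator $J$ is symmetric on $L^2(\mu)$ and preserves positivity, and $J1=\tilde w$. Let $j$ be the measure on $Y\times Y$ with density $\int k(x,y)k(x,y')w(x)^{-1}\dd\lambda(x)$ with respect to $\mu\otimes\mu$. Then
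\[
\E(b,g)\coloneqq\int gLb\dd\mu=\frac12\iint(b(y)-b(y'))(g(y)-g(y'))\dd j .
\]
Moreover $\E(b)\coloneqq\E(b,b)=\int\Gamma(b)\dd\lambda$, where $\Gamma(b)(x)=\int k\,(b-\av b_x)^2\dd\mu$.

The linearisation of \eqref{eq:system} in $(u,v)$ is an isomorphism of $C(X)\times C(Y)$ plus a compact operator. An element $(a,b)$ of its kernel satisfies $\int k(a+b)^2\dd P=0$, so the kernel is spanned by $(1,-1)$. The range is therefore the hyperplane of pairs with equal integrals. By the implicit function theorem, the normalised potentials are $C^1$ in $\e$ with values in $C(X)\times C(Y)$. We put
\[
\alpha=\e\partial_\e u,\qquad\beta=\e\partial_\e v+\tau .
\]
Differentiating \eqref{eq:system} in $\e$ then yields
\begin{equation}\label{eq:linearised}
\av{\alpha+\beta-\Delta}_x=0,\qquad\av{\alpha+\beta-\Delta}_y=0.
\end{equation}
Finally, let $H(x)=x\cdot\nabla u(x)-u(x)$. By \eqref{eq:grad},
\begin{equation}\label{eq:H}
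\av{u^*}_x=H(x)+\av\Delta_x,\qquad H(x)+\Delta(x,y)-u^*(y)=x\cdot(\nabla u(x)-y).
\end{equation}

\begin{lemma}\label{lem:identities}
For all bounded $b$,
\begin{equation}\label{eq:poisson}
\frac{L\beta}{\tilde w}=\av{\Delta-\av\Delta_x}_y,\qquad\int\beta Lb\dd\mu=\int\theta Kb\dd\mu.
\end{equation}
If $0\in X$, then
\begin{equation}\label{eq:lyapunov}
-L(u^*-\beta)=\int k\,x\cdot(\nabla u-y)\dd\lambda(x)\le d+\kappa.
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows by eliminating $\alpha$ from \eqref{eq:linearised}. In $L^2(kP)$, the function $b-\av b_x$ is orthogonal to all functions of $x$, and by \eqref{eq:linearised} also to $\alpha+\beta-\Delta$. Hence
\[
\int\beta Lb\dd\mu=\int k\,(b-\av b_x)\beta\dd P=\int k\,(b-\av b_x)\hat\Delta\dd P .
\]
Next, \eqref{eq:linearised} and \eqref{eq:H} give $\av{u^*-\beta}_x=H+\alpha$, and therefore $-L(u^*-\beta)=\int k(H+\Delta-u^*)\dd\lambda$. This is the equality in \eqref{eq:lyapunov}. Its middle term is $-\int x\cdot\nabla f\dd\lambda$ with $f=\varphi(\xi(\cdot,y)/\e)$. Since $V(sx)\le V(x)+(1-s)\kappa$ for $s\in(0,1)$, we have $\int f(sx)\dd\lambda\le s^{-d}e^{(1-s)\kappa}$. Differentiating at $s=1$ gives the inequality.
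\end{proof}

\subsection{Changes of coordinates}
The problem is invariant under $(x,y)\mapsto(Ax,A^{-T}y)$. To \emph{centre at} $(x_1,y_1)\in X\times\R^d$ means to translate this point to the origin and to replace $u$ by $u(x_1+x)-u(x_1)-y_1\cdot x$. This leaves $\xi,\tau,\Delta,L$ and $K$ unchanged, and changes $\alpha$ and $\beta$ by opposite constants. After centring, $u(0)=\alpha(0)=H(0)=0$ and $u^*,H\ge0$.

\section{A Calder\'on--Zygmund estimate}\label{sec:CZ}
The results of this section hold for every target and every $\e>0$. We recall Pr\'ekopa's theorem \cite{Pre73}: marginals of log-concave functions are log-concave.

\begin{proposition}\label{prop:L2}
For bounded $b$, it holds that $\|Kb\|_{L^2(\mu)}\lesssim\|Lb\|_{L^2(\mu)}$.
\end{proposition}
\begin{proof}
\step{1. A perturbation that conserves mass}
Let $\xi_s=x\cdot y-u_s(x)-v(y)+sb(y)$, where $u_s(x)$ is determined by $\int\varphi(\xi_s/\e)\dd\mu(y)=1$. Since $\varphi$ is convex and increasing, $u_s(x)$ is convex in $(x,s)$, so $\xi_s$ is concave in $(x,s)$. Moreover $\partial_s\xi_s=b-\av b_x$ at $s=0$. The function $M_s(y)=\int\varphi(\xi_s/\e)\dd\lambda(x)$ satisfies
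\begin{equation}\label{eq:mass}
M_0=1,\qquad\partial_sM_s|_{s=0}=Lb,\qquad\int M_s\dd\mu=1 .
\end{equation}

\step{2. A concave extension}
Fix $y$. We construct a concave function $F(s,\eta)$, for small $s$ and $|\eta|\le1/2$, such that
\begin{equation}\label{eq:F}
F(s,0)=\log M_s,\qquad\partial_\eta^2F(0,\eta)\ge-4d,\qquad I\coloneqq\partial_\eta\partial_sF(0,0)=-pKb+O(|Lb|).
\end{equation}
If $p=1$, we take
\[
F(s,\eta)=d\log(1+\eta)+\log\int_X\exp\Big((1+\eta)\big(\e^{-1}\xi_{s/(1+\eta)}-V\big)\Big)\dd x .
\]
The substitution $x\mapsto x/(1+\eta)$ absorbs the first term and turns the exponent into the perspective of a concave function of $(x,s)$. So $F$ is concave by Pr\'ekopa's theorem. Now $\partial_sF(0,\eta)$ is the mean of $(b-\av b_x)/\e$ under the probability measure on $X$ proportional to $e^{-(1+\eta)\hat\Delta/\e}\dd x$. Thus $I=-Kb+\e^{-1}\av{\hat\Delta}_yLb$, and \eqref{eq:F} follows from \eqref{eq:fibre}.

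If $p>1$, we take
\[
F(s,\eta)=\log\int\varphi(\xi_s/\e)\exp\big(\eta\xi_s/\tau-2\eta^2\big)\dd\lambda(x).
\]
On $(0,2\tau]\times[-\frac12,\frac12]$, the function $(r,\eta)\mapsto q\log r+\eta r/\tau-2\eta^2$ is concave and increasing in $r$. So Pr\'ekopa's theorem applies again. Since $k\xi=q\varphi(\xi/\e)$, we find
\[
I=\frac{q+1}\tau\int(b-\av b_x)\dd\pi^y-Lb\int\frac\xi\tau\dd\pi^y,\qquad Kb=Lb-\frac q\tau\int(b-\av b_x)\dd\pi^y .
\]
As $(q+1)/q=p$, this gives \eqref{eq:F}.

\step{3. Conclusion}
The tangent plane of $F$ at $(0,\eta)$ gives
\[
F(s,0)\le F(0,\eta)-\eta\partial_\eta F(0,\eta)+s\partial_sF(0,\eta)\le2d\eta^2+sLb+s\eta I+O(|s|\eta^2).
\]
We choose $\eta=-sI/(4d)$ and obtain $\log M_s\le sLb-s^2I^2/(8d)+O(|s|^3)$, uniformly in $y$. We exponentiate, integrate, and use \eqref{eq:mass} and $\int Lb\dd\mu=0$. The terms of order $s^2$ give $\int I^2\dd\mu\le4d\int(Lb)^2\dd\mu$.
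\end{proof}

By \eqref{eq:fibre} we also have two pointwise bounds. For every $N\ge1$,
\begin{equation}\label{eq:Kpointwise}
|\theta Kb|\lesssim\|b\|_\infty,\qquad|Kb|\le NJ|b|+1_{p=1}C\e^{-1}e^{-N/4}\|b\|_\infty\quad\text{on }\{b=0\}.
\end{equation}
The second is obtained by splitting the integral at $\hat\Delta=N\theta$.

\begin{proposition}\label{prop:weak}
Let $0\le b\le B$, $h>0$ and $N\ge1$. Then
\[
\mu\big\{|Kb|>2h+1_{p=1}C\e^{-1}e^{-N/4}B\big\}\lesssim\frac Nh\|Lb\|_{L^1(\mu)}.
\]
\end{proposition}
\begin{proof}
Truncation to $[0,B]$ decreases the convex functional $g\mapsto\frac12\E(g)+h\|b-g\|_{L^1(\mu)}$ on $L^2(\mu)$. Hence it has a minimiser with $0\le g\le B$. Set $\chi=b-g$ and $E=\{\chi\ne0\}$. The optimality condition reads $|Lg|\le h$, with $Lg=h\sgn\chi$ on $E$. Since
\[
\int\sgn\chi\,L\chi\dd\mu\ge\int\tilde w|\chi|\dd\mu-\int_EJ|\chi|\dd\mu=\int_{E^c}J|\chi|\dd\mu,
\]
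testing $Lg+L\chi=Lb$ with $\sgn\chi$ gives
\begin{equation}\label{eq:kato}
h\mu(E)+\int_{E^c}J|\chi|\dd\mu\le\int_E|Lb|\dd\mu .
\end{equation}
On $E^c$ we have $Lg=Lb+J\chi$, so \eqref{eq:kato} implies $\|Lg\|_1\le\|Lb\|_1$. By \cref{prop:L2}, $\|Kg\|_2^2\lesssim h\|Lb\|_1$, and so $\mu\{|Kg|>h\}\lesssim\|Lb\|_1/h$. On $E^c$, we bound $K\chi$ by \eqref{eq:Kpointwise}. By \eqref{eq:kato}, the set $E\cup\{NJ|\chi|>h\}$ has measure at most $2N\|Lb\|_1/h$.
\end{proof}

\section{Decay of oscillation}\label{sec:decay}
In this section we assume that the problem is centred and that, for some $\Lambda\ge1$, $t>0$ and all $(x,y)\in X\times Y$,
\begin{equation}\label{Ht}
\begin{gathered}
u(x)\ge-t,\qquad|x\cdot y|\le\tfrac12u(x)+\Lambda(u^*(y)+t),\\
\text{and if }p>1,\qquad u(x)\ge\Lambda^{-1}|x|^2-t,\qquad u^*(y)\ge\Lambda^{-1}|y|^2-t .
\end{gathered}\tag{$\mathrm H_t$}
\end{equation}
The second line implies the first with $\Lambda^2$ in place of $\Lambda$. For $R\ge t$ we set
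\[
S_R=\{x\in X: u(x)\le R\},\qquad m_R=\lambda(S_R),\qquad Y_R=\{y\in Y:u^*(y)\le R\}.
\]
We let $\Theta_R=\e$ if $p=1$, and
\[
\Theta_R=\min\Big\{\big(\e^qR^d/m_R\big)^{\frac1{q+d}},\ \max_Y\tau\Big\}\quad\text{if }p>1 .
\]
Finally, $n_R=R/\Theta_R$ and $e(R)=\Theta_R\log^2n_R$. By convexity, $m_R\le m_{R'}\le e^\kappa(R'/R)^dm_R$ for $R'\ge R$. It follows that $n_R$ is non-decreasing, and that for $p>1$,
\[
\Theta_R\lesssim\Theta_{R'}\lesssim(R'/R)^{d/(q+d)}\Theta_R .
\]
\emph{We assume throughout this section that $n_t\ge n_0$}, where $n_0=n_0(d,p,\kappa,\Lambda)$ is a large constant.

\subsection{Local geometry}
\begin{lemma}\label{lem:geometry}
Let $R\ge t$, $y\in Y_R$ and $H(x)\le R$.
\begin{enumerate}
\item $\theta(y)\lesssim\Theta_R$ and $\mu(Y_R)\lesssim m_R$.
\item $\varphi(\tau(y)/\e)\lesssim n_R^d/m_R$, and $k(x',y)/w(x')\lesssim n_R^d/m_R$ for all $x'\in X$.
\item $\av\Delta_x\lesssim\Theta_R\log n_R$, and $u(x)$, $\av{u^*}_x$, $\int u^*\dd\pi^x\lesssim R$.
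\item $\av H_y$, $\int H\dd\pi^y\lesssim R$.
\end{enumerate}
If $p>1$, then at every point $(x,y)$ with $\xi(x,y)>0$,
\begin{equation}\label{eq:range}
t+u^*(y)\sim t+|y|^2\sim t+|x|^2\sim t+H(x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Ht}, $\Delta(\cdot,y)\lesssim R$ on $S_R$. Shrinking $S_R$ towards a zero of $\Delta(\cdot,y)$, we obtain
\[
\lambda\{\Delta(\cdot,y)\le s\}\gtrsim\min(1,s/R)^dm_R .
\]
We insert this into the second equation in \eqref{eq:system}. For $p=1$ and $s=\e$ it gives $e^{\tau/\e}\lesssim n_R^d/m_R$. For $p>1$ and $s=\tau/2$ it gives $\tau\lesssim\Theta_R$, and hence $(\tau/\e)^q\lesssim n_R^d/m_R$. Further, \eqref{Ht} implies $u\le2\Delta(\cdot,y)+4\Lambda R$. As $\int\Delta\dd\pi^y\lesssim\theta\lesssim R$, we get $\pi^y(S_{CR})\ge1/2$, and so $\mu(Y_R)\le2m_{CR}$. This proves (i) and the first part of (ii).

Let $p>1$ and $\xi(x,y)>0$. By (i), $\Delta\le\tau\le\frac12(t+u^*(y))$ if $n_0$ is large. Thus $u(x)+\frac12u^*(y)\le|x||y|+\frac t2$. Together with \eqref{Ht} this gives the first two relations in \eqref{eq:range}. The third follows by averaging, since $H=\av{u^*-\Delta}_x$. Now (iii) and (iv) follow from \eqref{eq:range} and (i), except for the bound on $u(x)$. If $k(x',y)>0$, then $\xi(x',\cdot)\lesssim\Theta_R$, so $w(x')=q\int\xi^{-1}\dd\pi^{x'}\gtrsim1/\Theta_R$. Since $k\lesssim\Theta_R^{q-1}\e^{-q}$, this completes (ii).

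Let $p=1$. Then $k/w\le e^{\tau/\e}$, which completes (ii), and (iv) follows from \eqref{eq:H} and \eqref{eq:lyapunov}. Applying (i) and (ii) on all scales above $R$, we find
\[
\av{e^{\Delta/\e}(1+u^*/R)^{-2d-1}}_x\lesssim\frac{n_R^d}{m_R}\int(1+u^*/R)^{-d-1}\dd\mu\lesssim n_R^d .
\]
By Jensen's inequality and \eqref{eq:H}, $\av\Delta_x/\e\lesssim\log n_R+\log(2+\av\Delta_x/R)$. Hence $\av\Delta_x\lesssim\e\log n_R$ and $\av{u^*}_x\lesssim R$.

In both cases, $u(x)\le x\cdot\nabla u(x)\le\frac12u(x)+\Lambda(\av{u^*}_x+t)$, so $u(x)\lesssim R$.
\end{proof}

\subsection{An approximate mean value property}
Fix $R\ge t$ and $A\ge1$, and let $\Omega=Y_{AR}$. We abbreviate $m=m_R$, $n=n_R$ and $\Theta=\Theta_R$. For $y_1\in\Omega$, let $\rho(y)=\av{k(\cdot,y)/w}_{y_1}$. This is a probability density with respect to $\mu$, and $\int f\rho\dd\mu=Jf(y_1)/\tilde w(y_1)$. Let $b$ and $\beta_R$ vanish outside $\Omega$ and solve
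\[
(L+R^{-1})b=\rho,\qquad(L+R^{-1})\beta_R=L\beta\qquad\text{in }\Omega .
\]
Both exist by a Neumann series, and $0\le b\le R\sup_\Omega\rho$. Set $\sigma=\rho-Lb$. Then $\sigma=b/R$ in $\Omega$ and $\sigma=\rho+Jb$ outside. Hence $\sigma$ is a probability density, and
\begin{equation}\label{eq:b}
\int b\dd\mu\le R,\qquad\int_{\Omega^c}Jb\dd\mu\le1,\qquad\|Lb\|_1\le2,\qquad B\coloneqq\sup b\lesssim_A\frac{Rn^d}m .
\end{equation}
One may think of $\sigma$ as the law of the jump process started at $y_1$, stopped when it leaves $\Omega$ or at an exponential time of mean $R$.

\begin{lemma}\label{lem:mean}
For every $y_1\in\Omega$,
\[
\Big|\int\beta Lb\dd\mu\Big|+\Big|\beta(y_1)-\int\beta\sigma\dd\mu\Big|+|\beta_R(y_1)|\lesssim_Ae(R).
\]
\end{lemma}
\begin{proof}
All constants may depend on $A$. By \eqref{eq:poisson}, the first term is at most $\int\theta|Kb|\dd\mu$. We apply \cref{prop:weak} with $N=C\log n$ and find $\mu\{|Kb|>3h\}\lesssim h^{-1}\log n$ for $h\ge1/m$. On $\Omega$ we have $\theta|Kb|\lesssim\Theta\min(|Kb|,n^{d+1}/m)$, and $\mu(\Omega)\lesssim m$. Integrating the distribution function gives
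\[
\int_\Omega\theta|Kb|\dd\mu\lesssim\Theta\log^2n .
\]
Outside $\Omega$ we use \eqref{eq:Kpointwise}. If $p>1$, then $|Kb|\le Jb$ there, and $\theta\lesssim\Theta$ on $\{Jb>0\}$ by \eqref{eq:range}. So the contribution is $O(\Theta)$. If $p=1$, we take $N=4(d+1)\log(u^*(y)/\e)$ and obtain
\[
\int_{\Omega^c}|Kb|\dd\mu\lesssim\int_{\Omega^c}\log(u^*/\e)Jb\dd\mu+\frac1m\int_{\Omega^c}(u^*/R)^{-d-1}\dd\mu .
\]
The last term is $O(1)$. By \cref{lem:geometry}, $Ju^*\lesssim R/\e$ on $\Omega$, so $\int(u^*/\e)Jb\dd\mu\lesssim n^2$. By \eqref{eq:b} and Jensen's inequality, the first term on the right is $O(\log n)$. This bounds $\int\beta Lb\dd\mu$.

Next,
\begin{equation}\label{eq:meansplit}
\beta(y_1)-\int\beta\sigma\dd\mu=\frac{L\beta(y_1)}{\tilde w(y_1)}+\int\beta Lb\dd\mu .
\end{equation}
\Cref{lem:geometry}(iii) gives $\av\Delta_x\lesssim(1+H(x)/R)\Theta\log n$ for all $x$. So by \eqref{eq:poisson} and \cref{lem:geometry}(iv), the first term on the right of \eqref{eq:meansplit} is $O(\Theta\log n)$. Finally, $\int\beta_R\rho\dd\mu=\int\beta Lb\dd\mu$ by symmetry. The equation for $\beta_R$ at $y_1$ then shows that \eqref{eq:meansplit} equals $\beta_R(y_1)(1+1/(R\tilde w(y_1)))$.
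\end{proof}

\subsection{Overlap of the stopped laws}
The next lemma replaces the Sobolev and Poincar\'e inequalities.

\begin{lemma}\label{lem:segment}
Let $G=\{H\le MR\}$ and let $Q\subset S_{MR}$ be convex. Let $g\colon Y\to[0,1]$ satisfy $g=0$ on $E_0$ and $g=1$ on $E_1$, and set $a_i=\pi((G\cap Q)\times E_i)$. Then
\[
a_0a_1\lesssim_Mm\Big(\Theta+R\,(a_1/m)^{\frac1{d+1}}\Big)\int_Q\Gamma(g)\dd\lambda .
\]
\end{lemma}
\begin{proof}
Let $f(x)=\int g\dd\pi^x$ and $f_i(x)=1_{G\cap Q}(x)\pi^x(E_i)\le1$. We write $g(y)-g(y')$ as the sum of $g(y)-f(x)$, $f(x)-f(x')$ and $f(x')-g(y')$, square, and integrate. This gives
\[
a_0a_1\le3(a_0+a_1)\int_{G\cap Q}\Var_{\pi^x}(g)\dd\lambda+3\iint|f(x)-f(x')|^2f_1(x)f_0(x')\dd\lambda\dd\lambda .
\]
We have $a_i\lesssim m$. For $x\in G$ we have $\varphi(\xi/\e)\lesssim\Theta k$, and so $\Var_{\pi^x}(g)\lesssim\Theta\Gamma(g)(x)$.

For the second term, note that $\nabla f=\int k\,(y-\nabla u)(g-\av g_x)\dd\mu$. Let $x_s=(1-s)x+sx'$. By the Cauchy--Schwarz inequality and \eqref{eq:grad},
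\[
|f(x)-f(x')|^2\le(x-x')\cdot(T_\e(x)-T_\e(x'))\int_0^1\Gamma(g)(x_s)\dd s .
\]
For $x,x'\in G$, the first factor is $O(R)$ by \eqref{Ht} and \cref{lem:geometry}(iii). Changing variables from $x'$ or from $x$ to $x_s$, we find
\[
\iint\Gamma(g)(x_s)f_1(x)f_0(x')\dd\lambda\dd\lambda\lesssim\min\big(a_1s^{-d},a_0(1-s)^{-d}\big)\int_Q\Gamma(g)\dd\lambda .
\]
We conclude by splitting the integral in $s$ at a small multiple of $(a_1/m)^{1/(d+1)}$.
\end{proof}

\begin{lemma}\label{lem:overlap}
There are constants $A,C_0,c>0$ with the following property. If $\sigma_1,\sigma_2$ are the densities associated with $y_1,y_2\in Y_R$, then
\[
\int u^*\sigma_i\dd\mu\le C_0R,\qquad\int\min(\sigma_1,\sigma_2)\dd\mu\ge c .
\]
\end{lemma}
\begin{proof}
The constant $A$ is fixed in Step 3. We take $n_0$ so large, depending on $A$, that the bound in \cref{lem:mean} is at most $R$. Constants without subscript $A$ do not depend on $A$. We write $\zeta_i=b_i/R=\sigma_i1_\Omega$, so that $\zeta_i+RL\zeta_i=\rho_i$ in $\Omega$.

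\step{1. Confinement}
By \cref{lem:geometry}, \eqref{eq:lyapunov} and \cref{lem:mean},
\[
\int u^*\sigma_i\dd\mu=\int u^*\rho_i\dd\mu-\int b_iL(u^*-\beta)\dd\mu-\int\beta Lb_i\dd\mu\le C_0R .
\]
Convexity and $u\ge-t$ give, for $R'\ge t$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:inner}
H\le3R'/\delta\qquad\text{on }(1-\delta)S_{R'} .
\end{equation}
In particular $\int u^*\dd\pi^x\lesssim R$ on $\frac12S_R$. We may therefore fix $C_1$ such that $Z=Y_{C_1R}$ satisfies $\mu(Z)\sim m$ and $\int_Z\sigma_i\dd\mu\ge3/4$. We require $A\ge C_1$. By \cref{lem:geometry}, there are $G=\{H\le CR\}$ and $S=S_{C'R}\supset G$ such that $\pi^y(G)\ge3/4$ for all $y\in Z$.

\step{2. The densities do not concentrate}
We drop the index $i$. Testing the equation for $\zeta$ with $\min(\zeta,h)$ gives $R\,\E(\min(\zeta,h))\le h$. So $g=\min(1,(2\zeta/h-1)_+)$ satisfies $\E(g)\le4/(hR)$. We apply \cref{lem:segment} with $Q=S$, $E_1=Z\cap\{\zeta\ge h\}$ and $E_0=Z\cap\{\zeta\le h/2\}$. Here $\frac34\mu(E_1)\le a_1\le1/h$, and $a_0\gtrsim m$ once $hm$ is large. Thus
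\[
h\,\mu(Z\cap\{\zeta\ge h\})\lesssim n^{-1}+(hm)^{-\frac1{d+1}} .
\]
Since $\zeta\le C_An^d/m$, summing over $h=2^ih_0$ yields
\[
\int_{Z\cap\{\zeta\ge h_0\}}\zeta\dd\mu\lesssim\frac{\log(C_An)}n+(h_0m)^{-\frac1{d+1}} .
\]
The left-hand side is at most $1/8$ if $h_0=C/m$ and $n_0$ is large. For small $c_1$, the set $Z\cap\{\zeta<c_1/m\}$ also carries mass at most $1/8$. Hence there is $c_2>0$ such that
\[
Z_i\coloneqq Z\cap\{\zeta_i\ge c_1/m\}\quad\text{satisfies}\quad\mu(Z_i)\ge c_2m .
\]

\step{3. A logarithmic estimate}
Fix $\delta$ such that $Q=(1-\delta)S$ satisfies $\lambda(S\setminus Q)\le c_2m/8$. For large $N$, let
\[
g=\min\Big\{1,\frac1N\log_+\frac{c_1}{m\zeta_1}\Big\},\qquad E_0=Z_1,\qquad E_1=Z_2\cap\{g=1\}.
\]
It suffices to show that $\mu(E_1)<c_2m/2$ for suitable $A$ and $N$. Indeed, then $\min(\zeta_1,\zeta_2)\ge e^{-N}c_1/m$ on a set of measure at least $c_2m/2$. Suppose this fails. Then $a_0,a_1\ge c_2m/4$, and \cref{lem:segment} gives
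\begin{equation}\label{eq:lowerenergy}
\int_Q\Gamma(g)\dd\lambda\gtrsim m/R .
\end{equation}
By \eqref{eq:inner} and \cref{lem:geometry}, there is $C_2$ with $\av{u^*}_x\le C_2R/2$ on $Q$. So $\av{1_{Y_{C_2R}}}_x\ge1/2$ on $Q$. We bound $\Gamma(g)(x)$ by $\int k(x,y')(g(y')-g(y))^2\dd\mu(y')$ and average over $y\in Y_{C_2R}$. This gives
\begin{equation}\label{eq:localenergy}
\int_Q\Gamma(g)\dd\lambda\le2\iint_{Y_{C_2R}\times Y}(g(y)-g(y'))^2\dd j .
\end{equation}

We build cut-off functions from $F=u^*-\beta_R$. We have $|F-u^*|\le R$. By \eqref{eq:lyapunov}, $LF=L(u^*-\beta)+\beta_R/R\ge-(d+\kappa+1)$ in $\Omega$. For $1\le r\le A-1$, the function $\eta_r=(rR-F)_+$ is supported in $Y_{(r+1)R}\subset\Omega$. Therefore
\begin{equation}\label{eq:cutoff}
\E(\eta_r)\le\frac12\iint(\eta_r(y)-\eta_r(y'))(F(y')-F(y))\dd j=-\int\eta_rLF\dd\mu\lesssim_rRm .
\end{equation}
Let $M\ge2C_2+4$ and $A=\max(M+3,C_1)$. Take $r=C_2+2$ in \eqref{eq:cutoff}. The integrand is non-negative, and it is at least $MR^2/2$ on $Y_{C_2R}\times Y_{MR}^c$. Hence
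\begin{equation}\label{eq:jumps}
j(Y_{C_2R}\times Y_{MR}^c)\lesssim\frac m{MR}.
\end{equation}
Next take $r=M+2$ and $\eta=\min(1,\eta_r/R)$. Then $\eta=1$ on $Y_{MR}$, and $\E(\eta)+R^{-1}\int\eta^2\dd\mu\lesssim_Mm/R$. For $s>0$, the function $\zeta=\zeta_1+s$ satisfies $L\zeta\ge-\zeta/R$ in $\Omega$. We test with $\eta^2/\zeta$ and denote evaluation at $y'$ by a prime:
\[
\frac12\iint\Big(\eta\sqrt{\zeta'/\zeta}-\eta'\sqrt{\zeta/\zeta'}\Big)^2\dd j=\E(\eta)-\E(\zeta,\eta^2/\zeta)\lesssim_M\frac mR .
\]
On $Y_{MR}\times Y_{MR}$ the integrand is at least $\log^2(\zeta'/\zeta)$. Letting $s\to0$ and using \eqref{eq:localenergy} and \eqref{eq:jumps}, we arrive at
\[
\int_Q\Gamma(g)\dd\lambda\le\Big(\frac CM+\frac{C_M}{N^2}\Big)\frac mR .
\]
Choosing first $M$ and then $N$ large contradicts \eqref{eq:lowerenergy}.
\end{proof}

\subsection{The iteration}
Let $\omega(R)$ be the supremum of $\int\beta\dd(\nu_1-\nu_2)$ over all probability measures $\nu_1,\nu_2$ on $Y$ with $\int u^*\dd\nu_i\le R$. We set $\omega(R)=0$ if there are none. On the range where such measures exist, $\omega$ is bounded, non-decreasing and concave.

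\begin{proposition}\label{prop:decay}
There are $c\in(0,1)$ and $C>1$ such that, if $\bar e$ is concave and $\bar e\ge e$ on $[t,\infty)$, then
\begin{equation}\label{eq:decay}
\omega(R)\le C\bar e(3R)+(1-c)\,\omega(CR)\qquad\text{for all }R\ge t .
\end{equation}
In particular, if $\bar\theta\coloneqq\max_Y\theta\le t/9$, then for all $x\in X$,
\begin{equation}\label{eq:alpha}
|\alpha(x)|\lesssim\bar\theta\log^2\frac{t+H(x)}{\bar\theta}.
\end{equation}
\end{proposition}
\begin{proof}
Let $y_1,y_2\in Y$ and $R'=R+u^*(y_1)+u^*(y_2)$. We apply \cref{lem:overlap} on the scale $R'$, with $c\le1/2$. Removing a common part of mass $c$, we write $\sigma_1-\sigma_2=(1-c)(\sigma_1'-\sigma_2')$, where the $\sigma_i'$ are probability densities with $\int u^*\sigma_i'\dd\mu\le2C_0R'$. By \cref{lem:mean},
\[
\beta(y_1)-\beta(y_2)\le C\bar e(R')+(1-c)\,\omega(2C_0R').
\]
Integrating against $\nu_1\otimes\nu_2$ and using concavity gives \eqref{eq:decay}.

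If $\bar\theta\le t/9$, we may take $\bar e(R)=\bar\theta\log^2(R/\bar\theta)$. Since $\omega$ is bounded, iterating \eqref{eq:decay} gives $\omega\lesssim\bar e$. By \eqref{eq:linearised}, $\alpha(x)=\av\Delta_x-\av\beta_x$, and $\alpha(0)=0$. So \eqref{eq:alpha} follows from \cref{lem:geometry}(iii).
\end{proof}

\section{Entropic regularisation}\label{sec:entropic}
Throughout this section $p=1$.

\begin{proof}[Proof of \cref{thm:entropic}]
We centre $u_\e$ and $u_0$ at $(x_0,y_0)$. Then $D(x,y_0)=u_0(x)$ and $D(x_0,y)=u_0^*(y)$, and \eqref{eq:young} says that $u_0^*(\pm2y)\le2\Lambda u_0^*(y)$ for $y\in Y$. The quantity
\[
t(\e)=\sup_{z\in\R^d}\Big(|u_\e^*(z)-u_0^*(z)|-\tfrac12u_0^*(z)\Big)
\]
is non-negative and bounded in $\e$. Fix $\e$ and let $t=n_0\e+\sup_{\e'\le\e}t(\e')$, where $n_0\ge9$ is the constant associated with $4\Lambda$. For $\e'\le\e$ and $y\in Y$ we have
\[
u_{\e'}^*(0)\le t,\qquad u^*_{\e'}(\pm2y)\le3\Lambda u_0^*(y)+t\le6\Lambda u_{\e'}^*(y)+7\Lambda t .
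\]
So $u_{\e'}$ satisfies \eqref{Ht} with $4\Lambda$ in place of $\Lambda$.

Fix $z\in\R^d$, and let $x_z\in X$ attain the maximum in $u^*_{\e'}(z)$. Since $0\in X$, optimality gives $x_z\cdot\nabla u_{\e'}(x_z)\le x_z\cdot z$, that is, $H(x_z)\le u_{\e'}^*(z)$. The function $\e'\mapsto u^*_{\e'}(z)$ is locally Lipschitz, with derivative $-\alpha(x_z)/\e'$ almost everywhere. By \eqref{eq:alpha},
\begin{equation}\label{eq:ode}
|\partial_{\e'}u^*_{\e'}(z)|\lesssim\log^2\frac{t+u^*_{\e'}(z)}{\e'}\lesssim\Big(\frac{t+u^*_{\e'}(z)}{\e'}\Big)^{1/2}.
\end{equation}
Integrating from $0$, we get $|(t+u^*_{\e'})^{1/2}-(t+u_0^*)^{1/2}|\lesssim\sqrt\e$. Hence $t(\e')\lesssim\sqrt{\e t}$ for all $\e'\le\e$. Thus $t\lesssim\sqrt{\e t}$, and since $t$ is finite, $t\lesssim\e$.

As $\e$ was arbitrary, \eqref{eq:ode} holds for each $\e'$ with $t\sim\e'$. Integrating the first inequality there gives
\begin{equation}\label{eq:comparison}
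|u_\e^*(z)-u_0^*(z)|\lesssim\e\log^2\big(2+u_0^*(z)/\e\big)\qquad\text{for all }z\in\R^d .
\end{equation}
In particular $u_0^*\le\frac32u_\e^*+C\e$. Since $\Delta(0,y)=u_\e^*(y)$, \cref{lem:geometry}(i) and (ii) give, for $s\ge1$,
\begin{equation}\label{eq:density}
\frac{\mathrm d\pi_\e^0}{\mathrm d\mu}\lesssim\frac{(1+u_\e^*/\e)^d}{m_t}\,e^{-u_\e^*/\e},\qquad\mu\{u_\e^*\le s\e\}\lesssim s^dm_t .
\end{equation}
This proves \eqref{eq:expmoment}. The remaining assertions follow, because $T_\e(x_0)$ and $\e\nabla T_\e(x_0)$ are the mean and the covariance of $\pi_\e^{x_0}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:global} for $p=1$]
For $x_0\in X$ and $y_0=T(x_0)$, we have $D(x,y_0)\ge|x-x_0|^2/(2\Lambda)$ on $X$ and $D(x_0,y)\ge|y-y_0|^2/(2\Lambda^3)$ on $Y=T(X)$. So \cref{thm:entropic} applies at every point, with the same constants.
\end{proof}

\begin{proof}[Proof of \cref{cor:manifold}]
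The function $u_0^*$ is convex and Lipschitz on $\R^d$, so it is locally semiconvex in every $C^2$-chart of the manifold $\mathcal M\supset Y$. By Alexandrov's theorem and the assumption on $\mu$, almost every $x_0\in\operatorname{int}X$ has two properties: $u_0$ is twice differentiable at $x_0$, and $u_0^*|_{\mathcal M}$ is twice differentiable at $y_0=T(x_0)\in Y$. We centre at such a point and allow constants to depend on it.

The first property gives $u_0(x)\lesssim|x|^2$ near $0$, and hence $u_0^*(y)\gtrsim|y|^2$ on the bounded set $Y$. Since $u_0^*\ge0=u_0^*(0)$, the second gives $u_0^*(y)\lesssim|y|^2$ for $y\in\mathcal M$ near $0$. Let $\top$ and $\perp$ denote the components tangential and normal to $\mathcal M$ at $0$. Then $|y^\perp|\lesssim|y|^2$ on $Y$, and on $\mathcal M$ near $0$. In $u_0(x)\ge x\cdot y-u_0^*(y)$ we choose $y\in\mathcal M$ with $y^\top$ a small multiple of $x^\top$. This yields $u_0(x)\gtrsim|x^\top|^2$ on $X$. Hence, on $X\times Y$,
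\[
|x\cdot y|\le|x^\top||y|+C|y|^2\le\tfrac12u_0(x)+\Lambda u_0^*(y)
\]
for some $\Lambda$, and \cref{thm:entropic} applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} for $p=1$]
We centre at $(x_0,T(x_0))$ and change coordinates so that $\nabla^2u_0(0)=\mathrm{Id}$. Constants may now depend on all data except $\e$. By convexity and boundedness,
\begin{equation}\label{eq:pinched}
u_0(x)\sim|x|^2\ \text{ on }X,\qquad u_0^*(z)\lesssim|z|^2\ \text{ on }\R^d,\qquad u_0^*(y)\gtrsim|y|^2\ \text{ on }Y .
\end{equation}
So \eqref{eq:young} holds, and by \eqref{eq:expmoment}, $y/\sqrt\e$ has uniformly Gaussian tails under $\pi_\e^0$. For $|x|\lesssim\sqrt\e$, the measure $\pi_\e^x$ is the tilt of $\pi_\e^0$ by $e^{x\cdot y/\e}$, so its covariance is $O(\e)$. This proves (i). We turn to (iii).

\step{1. Blow-up}
We dilate $\lambda$ and $\mu$ by $\e^{-1/2}$ and divide them by $c_\e=\e^{d/2}e^{-V(0)}$. The resulting measures $\lambda_\e,\mu_\e$ converge vaguely to Lebesgue measure and give mass $O(r^d)$ to $B_r$. For $\mu_\e$ this holds because $T(\sqrt\e x)/\sqrt\e\to x$ locally uniformly and $|T(x)|\gtrsim|x|$. The functions $U_\e(x)=u_\e(\sqrt\e x)/\e$ and $W_\e(y)=v_\e(\sqrt\e y)/\e-\log c_\e$ satisfy
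\[
U_\e(x)=\log\int e^{x\cdot y-W_\e}\dd\mu_\e,\qquad W_\e(y)=\log\int e^{x\cdot y-U_\e}\dd\lambda_\e .
\]
By \eqref{eq:comparison}, \eqref{eq:density} and \eqref{eq:pinched}, both are bounded below by $c|\cdot|^2-C$ on the respective supports. By \eqref{eq:comparison} and convexity, a subsequence of $U_\e$ converges locally uniformly to some $U$. We may thus pass to the limit in both equations and obtain
\[
U(x)=\log\int_{\R^d}e^{x\cdot y-W(y)}\dd y,\qquad W(y)=\log\int_{\R^d}e^{x\cdot y-U(x)}\dd x .
\]
By \eqref{eq:comparison}, $U$, and hence $W$, differs from $\frac12|\cdot|^2$ by $O(1+|\cdot|^{1/4})$. It remains to show that $U=\frac12|x|^2$. Indeed, then the rescaled $\pi_\e^0$ converge to the standard Gaussian, and by the tail bound so do their covariances.

\step{2. A Liouville property}
Let $\pi^x$ and $\pi^y$ now denote the probability measures with density $e^{x\cdot y-U(x)-W(y)}$ in $y$ and in $x$, respectively. The growth bound implies $\int|x-y|^2\dd\pi^x\lesssim1+|x|^{1/4}$, and likewise for $\pi^y$. Fix a unit vector $a$ and set
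\[
f(x)=a\cdot(\nabla U(x)-x),\qquad g(y)=a\cdot(y-\nabla W(y)).
\]
Then $f^2,g^2\lesssim1+|\cdot|^{1/4}$. Integration by parts gives $\int f\dd\pi^y=g(y)$ and $\int g\dd\pi^x=f(x)$. In particular $\nabla f=\operatorname{Cov}_{\pi^x}(g,y)$, while $\nabla^2U=\operatorname{Cov}_{\pi^x}(y)$. By the Brascamp--Lieb variance inequality \cite[Theorem 4.1]{BL76} and the Cauchy--Schwarz inequality,
\[
\Var_{\pi^y}(f)\le\int\nabla f\cdot(\nabla^2U)^{-1}\nabla f\dd\pi^y\le\int\Var_{\pi^x}(g)\dd\pi^y(x).
\]
The same holds with the roles of $x$ and $y$ exchanged.

Consider the Markov chain $(Z_i)$ that starts at $Z_0=0$ and moves alternately according to $\pi^x$ and $\pi^y$. Then $f(Z_0),g(Z_1),f(Z_2),\dots$ is a martingale, and we have just shown that the second moments of its increments are non-decreasing. On the other hand, the bound on the steps gives $\mathbb E|Z_i|\lesssim i^2$, and so $\mathbb Ef(Z_{2i})^2\lesssim i^{1/2}$. Hence the first increment vanishes. So $g$ is constant, and then so is $f$. Thus $U-\frac12|x|^2$ is affine. It is sublinear and vanishes at $0$, so it is zero.
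\end{proof}

\section{Polynomial regularisation}\label{sec:poly}
For $p>1$, the function $\theta=\tau$ is not constant, and it can be much larger than $\ell^2$ where $T$ is rough. We first assume $1<p<2$, and treat $p=2$ at the end. Throughout, $\e\le1$ and $\gamma=\frac{d+1}{d+2}$. Note that $\e^q=\ell^{d+2q}$. Constants may now also depend on $X$ and $\diam Y$.

We call the centred problem \emph{pinched at level $t$} if, for some $\Lambda\ge1$,
\begin{equation}\label{eq:pinch}
\Lambda^{-1}|x|^2-t\le u(x)\le\Lambda|x|^2+t\qquad\text{on }X,
\end{equation}
and if for each $y\in Y$ there is $x\in X$ with $|x|\le\Lambda|y|$ and $x\cdot y\ge\Lambda^{-1}|y|^2$.

\begin{lemma}\label{lem:pinch}
There is $C_1$ with the following property. If the problem is pinched at a level $t$ with $C_1\ell^2\le t\lesssim1$, then the results of \cref{sec:decay} apply with $2t$ in place of $t$, and for $R\ge2t$,
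\begin{equation}\label{eq:Theta}
\Theta_R\lesssim\ell^2(R/\ell^2)^{\frac d{2(q+d)}},\qquad e(R)\lesssim\ell^{2-\gamma}R^{\gamma/2}.
\end{equation}
If moreover $t\lesssim\ell^2$, then for all $x\in X$ with $|x|\lesssim\ell$,
\begin{equation}\label{eq:final}
\supp\pi^x\subset B_{C\ell},\qquad\varphi(\xi(x,\cdot)/\e)\lesssim\ell^{-d},\qquad|\nabla T_\e(x)|\lesssim1 .
\end{equation}
\end{lemma}
\begin{proof}
Testing $u^*(y)$ with a small multiple of the point $x$ associated with $y$ gives $u^*(y)\ge c|y|^2-t$. So \eqref{Ht} holds, with a larger $\Lambda$. By \eqref{eq:pinch}, $m_R\sim\min(R,1)^{d/2}$ for $R\ge2t$. It follows that $n_{2t}^{q+d}\gtrsim C_1^q$, so $n_{2t}\ge n_0$ for large $C_1$. It also gives the bound on $\Theta_R$ for $R\lesssim1$. For larger $R$ we use $\Theta_R\le\max\tau\lesssim\Theta_{R_1}$, where $R_1\sim1$ is such that $Y_{R_1}=Y$. The bound on $e$ follows since $d/(q+d)\le d/(d+1)<\gamma$.

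If $t\sim\ell^2$, the first claim in \eqref{eq:final} is a consequence of \eqref{eq:range}. Since $\xi(x,\cdot)\lesssim\ell^2$, we have $\varphi(\xi/\e)\lesssim\ell^{-d}$ and $k\lesssim\ell^{-d-2}$. Finally, $\mu(\supp\pi^x)\lesssim\ell^d$ by \cref{lem:geometry}(i), and \eqref{eq:grad} gives the gradient bound.
\end{proof}

\begin{remark}\label{rem:gradient}
\normalfont If $p\le3/2$, then $\varphi''$ is locally bounded, and almost everywhere
\[
\nabla^2u=\frac1{\e^2w}\int\varphi''(\xi/\e)(y-\nabla u)\otimes(y-\nabla u)\dd\mu .
\]
In the situation of \eqref{eq:final} we have $w\gtrsim\ell^{-2}$, and the same bounds give $|\nabla^2u|\lesssim1$. So for $p\le3/2$, the Lipschitz bounds in \cref{thm:main,thm:global} also hold for the map $\nabla u_\e$ of \cite{GK26}. For larger $p$, $\varphi''$ is singular, which is why we work with the conditional mean, as do \cite{WX24,GN26a}.
\end{remark}

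We write $\psi_\e=u_\e-u_0$, and $\ell'$ for the length-scale associated with $\e'$.

\begin{proof}[Proof of \cref{thm:global} for $1<p<2$]
Let $\delta=1/(4\Lambda)$ and
\[
t(\e)=\max_{x,x_1\in X}\big(|\psi_\e(x)-\psi_\e(x_1)|-\delta|x-x_1|^2\big)\lesssim1 .
\]
Fix $\e$ and let $t=C_1\ell^2+\sup_{\e'\le\e}t(\e')$. For $\e'\le\e$, the problem is pinched at level $t$ when centred at any point $(x_1,T(x_1))$. Every $y\in Y$ occurs as such a centre, and then belongs to $Y_t$. So \cref{lem:geometry}(i) and \eqref{eq:Theta} give $\bar\theta\lesssim\ell'\sqrt t$. They also give $\bar\theta\lesssim t/n_0$, so that $\bar\theta\le t/9$ for large $n_0$. By \eqref{eq:alpha} and \eqref{eq:range},
\[
|\e'\partial_{\e'}(\psi_{\e'}(x)-\psi_{\e'}(x_1))|\lesssim(\ell'\sqrt t)^{1/2}(t+|x-x_1|^2)^{1/2}.
\]
We integrate against $\mathrm d\e'/\e'$ and use Young's inequality. This gives $t\lesssim\ell^{1/2}t^{3/4}$, so $t\lesssim\ell^2$. Now \eqref{eq:final} holds at every centre. It implies $\mu(\supp\pi_\e^x)\gtrsim\ell^d$. As $\mu$ has a bounded density, the lower bound on the diameter follows.
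\end{proof}

In \cref{thm:main} we have no control of $\tau$ beyond \eqref{eq:Theta}. We therefore improve the rate of decay in \cref{prop:decay} by a compactness argument in the spirit of \cite{AL87}.

\begin{proof}[Proof of \cref{thm:main} for $1<p<2$]
We normalise as for $p=1$, so that \eqref{eq:pinched} holds and $\nabla^2u_0(0)=\mathrm{Id}$. Constants may depend on $\lambda$, $\mu$ and $x_0$. For small $\delta>0$, let
\[
t_\delta(\e)=\max_X\big(|\psi_\e(x)|-\delta|x|^2\big).
\]
This is at most a constant $\bar t$ independent of $\delta$, $\e$ and $p$. The problem is pinched at every level $t\ge t_\delta(\e)$, with $\Lambda$ independent of $\delta$. Let $O(r)$ be the oscillation of $\beta$ on $Y\cap\overline{B_r}$. We claim that there are $\delta,C>0$ such that
\begin{equation}\label{eq:claim}
t_\delta(\e)+C_1\ell^2\le t\le\bar t+C_1,\quad r\ge\sqrt{t/\delta}\qquad\Longrightarrow\qquad O(r)\le C\ell^{2-\gamma}r^\gamma .
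\end{equation}

\step{1. Conclusion under \eqref{eq:claim}}
Fix $\e$ and let $t=C_1\ell^2+\sup_{\e'\le\e}t_\delta(\e')$. For $\e'\le\e$ we combine $\alpha=\av{\Delta-\beta}_x$ with \eqref{eq:range}, \eqref{eq:Theta} and \eqref{eq:claim}, and obtain
\[
|\alpha(x)|=|\alpha(x)-\alpha(0)|\lesssim(\ell')^{2-\gamma}(t+|x|^2)^{\gamma/2}.
\]
Integration against $\mathrm d\e'/\e'$ and Young's inequality give $t\lesssim\ell^{2-\gamma}t^{\gamma/2}$, so $t\lesssim\ell^2$. Now \eqref{eq:final} gives (i), the inclusion in (ii), and $\mu(\supp\pi_\e^0)\gtrsim\ell^d$. The measures $\ell^{-d}\mu(\ell\,\cdot)$ converge vaguely to a multiple of Lebesgue measure, so the lower bound on the diameter follows for small $\e$.

\step{2. Blow-up}
Suppose that \eqref{eq:claim} fails. Then there are $\delta_i\to0$ and admissible $\e_i,t_i$ such that
\[
N_i\coloneqq\sup_{r\ge\sqrt{t_i/\delta_i}}\frac{O(r)}{\ell_i^{2-\gamma}r^\gamma}\to\infty .
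\]
We allow $p$ to vary in a set $[p_0,2)$ along the sequence, so that the constants in \eqref{eq:claim} stay bounded as $p\uparrow2$. Choose $r_i$ for which the quotient is at least $N_i/2$, and let $O_i=O(r_i)$. The function $\omega$ is constant for $R\ge R_1$, so \eqref{eq:decay} and \eqref{eq:Theta} give $\osc_Y\beta\lesssim\ell_i^{2-\gamma}$. Hence $r_i\to0$. Moreover,
\[
t_i+\ell_i^2=o(r_i^2),\qquad\ell_i^{2-\gamma}r_i^\gamma=o(O_i).
\]
The functions $f_i(y)=(\beta(r_iy)-\beta(0))/O_i$, defined on $Y/r_i$, have oscillation $1$ on the closed unit ball and satisfy $|f_i(y)|\le2(1+|y|)^\gamma$.

Both $u(r_i\,\cdot)/r_i^2$ and $u^*(r_i\,\cdot)/r_i^2$ converge locally uniformly to $\frac12|\cdot|^2$. Fix $M$, and suppose that $\xi(x,y)>0$ and $\min(|x|,|y|)\le Mr_i$. By \eqref{eq:range} and \eqref{eq:Theta}, we have $|x|+|y|\lesssim_Mr_i$ and $\Delta(x,y)=o(r_i^2)$. Therefore, uniformly over such pairs,
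\begin{equation}\label{eq:short}
|x-y|=o(r_i).
\end{equation}
In particular, $Y/r_i$ becomes dense in $\R^d$, and $T_\e(r_ix)/r_i\to x$ locally uniformly.

\step{3. Compactness}
Let $y_1\in Y\cap B_{Mr_i}$, and centre at $(y_1,y_1)$. The problem is then pinched at a level $o(r_i^2)$, with $\Lambda$ independent of $M$ and $i$. Indeed, for $|x|\le C(M+1)r_i$ this follows from the convergence to $\frac12|\cdot|^2$, and for larger $|x|$ from \eqref{eq:pinch} at the origin. For the new centre, the growth bound on $f_i$ gives $\omega(r_i^2)\lesssim_MO_i$. Iterating \eqref{eq:decay} a fixed number $l$ of times, we obtain
\[
\omega(C^{-l}r_i^2)\le C_l\,\ell_i^{2-\gamma}r_i^\gamma+C_M(1-c)^lO_i
\]
for large $i$, uniformly in $y_1$. The set $Y_{C^{-l}r_i^2}$ contains all points of $Y$ within distance $C^{-l/2}r_i$ of the centre. So the $f_i$ are asymptotically equicontinuous. Along a subsequence, they converge locally uniformly to some $f\in C(\R^d)$ with
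\begin{equation}\label{eq:limit}
\osc_{B_1}f=1,\qquad|f(y)|\le2(1+|y|)^\gamma .
\end{equation}

\step{4. The limit is harmonic}
We return to the original centre. Let $\zeta\in C_c^\infty(\R^d)$ and $\zeta_i=\zeta(\cdot/r_i)$. Write $z=\nabla u(x)$ and $\Sigma=\nabla T_\e(x)$. By \eqref{eq:grad}, \eqref{eq:short} and Taylor's theorem, wherever $k>0$,
\[
\zeta_i(y)-\av{\zeta_i}_x=\nabla\zeta_i(y)\cdot(y-z)-\tfrac12\big(\nabla^2\zeta_i(x)+o(r_i^{-2})\big):\Big((y-z)\otimes(y-z)+\frac\Sigma w\Big),
\]
and all terms vanish unless $|x|+|y|\lesssim r_i$. We multiply by $k$ and integrate in $x$. Since $V$ is Lipschitz near $0$, the linear term involves
\[
\int k\,(y-z)\dd\lambda(x)=\int\nabla_x\big[\varphi(\xi/\e)\big]\dd\lambda=\int\nabla V\dd\pi^y=O(1).
\]
Its norm in $L^1(\mu)$ is therefore $O(r_i^{d-1})$. For the quadratic term, note that the non-negative matrix fields $\Sigma(r_ix)=\nabla[T_\e(r_ix)/r_i]$ converge to $\mathrm{Id}$ in distributions, and hence as measures. Using \eqref{eq:short} once more, we conclude that $\|L\zeta_i\|_1\lesssim r_i^{d-2}$ and
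\[
r_i^{2-d}\int f_i(y/r_i)L\zeta_i\dd\mu\to-e^{-V(0)}\int f\tr\nabla^2\zeta\dd y .
\]
On the other hand, choose $R\sim r_i^2$ such that $\zeta_i$ vanishes on $Y\setminus Y_R$. By the definition of $\beta_R$, \cref{lem:mean} and \eqref{eq:Theta},
\[
\Big|\int\beta L\zeta_i\dd\mu\Big|=\Big|\int\beta_R\,(L\zeta_i+R^{-1}\zeta_i)\dd\mu\Big|\lesssim\ell_i^{2-\gamma}r_i^\gamma\,r_i^{d-2}=o(O_ir_i^{d-2}).
\]
As $\int L\zeta_i\dd\mu=0$, it follows that $f$ is harmonic. Since $\gamma<1$, Liouville's theorem contradicts \eqref{eq:limit}. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main,thm:global} for $p=2$]
Fix $\e$ and let $p\uparrow2$. The normalised potentials are bounded and equi-Lipschitz, and every limit point solves \eqref{eq:system} for $p=2$. So the densities $\varphi(\xi/\e)$ converge uniformly on $X\times Y$, and $T_\e$ converges uniformly on $X$. The constants in \eqref{eq:final} remain bounded. Hence the inclusion of the support, the density bound and the Lipschitz bound pass to the limit. The lower bound on the diameter follows from these as before.
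\end{proof}

\section{Proof of \cref{thm:counter}}\label{sec:counter}
By taking products, we may assume $d=2$. For a small constant $c_0$ and small $\delta>0$, set
\[
\rho=\delta^{3/2},\qquad M=c_0\log(1/\delta),\qquad\e=\delta^2/M .
\]
Every small $\e$ arises in this way, and $M\sim\log(1/\e)$. Let $Y=[-\delta,\delta]e_1+\overline{B_\rho}$, let $T$ be the nearest-point projection onto $Y$, and let $\mu=T_\#\lambda$. Then $T$ is $1$-Lipschitz, and it is the gradient of the convex function $u_0(x)=\max_Y(x\cdot y-\frac12|y|^2)$. The support function $h(x)=\delta|x_1|+\rho|x|$ of $Y$ satisfies $|u_0-h|\le2\delta^2$. The potential $u=u_\e$ is even in each variable, and we normalise it by $u(0)=0$. We show that $\pi^0$ concentrates on the two circular arcs of $\partial Y$.

\step{1. A logarithmic gain along rays}
Let $x=(r,rs)$ with $0<r\le1$ and $|s|\le1$. Decomposing $y\in Y$ into a point of the segment and a point of the disc, we find
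\[
h(x)-x\cdot y\ge\frac r{2\rho}\Big(y_2-\frac{\rho s}{\sqrt{1+s^2}}\Big)^2 .
\]
Integrating against $\pi^x$ and then in $s$ gives
\[
I(r)\coloneqq\int_{-1}^1(h-x\cdot\nabla u)(r,rs)\dd s\ge\frac\e\rho\,\partial_2u(r,r)+\frac r{2\rho}\int_{-1}^1\Big(\partial_2u(r,rs)-\frac{\rho s}{\sqrt{1+s^2}}\Big)^2\dd s .
\]
Both terms are non-negative. If $\partial_2u(r,r)\ge\rho/4$, the first is at least $\e/4$. Otherwise $\partial_2u(r,rs)\le\rho/4$ for all $s$, and the range $s\ge1/2$ shows that the second is at least $cr\rho$. So $I(r)\gtrsim\e$ for $r\ge\e/\rho$. Since $\rho/\e\ge\delta^{-1/2}$,
\begin{equation}\label{eq:gain}
\int_{-1}^1(u-h)(1,s)\dd s=-\int_0^1I(r)\frac{\mathrm dr}r\le-c\,\e\log(1/\delta).
\end{equation}

\step{2. Transfer to the vertical axis}
By symmetry,
\[
\int_{\{x_1>0\}}(\partial_1u_0-\partial_1u)\dd\lambda=2\int_{\{x_1>0\}}(y_1)_-\dd\pi .
\]
As $u(x)\ge u(0,x_2)$, we have $\pi^x\le e^{x_1y_1/\e}\pi^{(0,x_2)}$. Moreover $\int_0^1(y_1)_-e^{x_1y_1/\e}\dd x_1\le\e$. So the right-hand side is $O(\e)$. Together with \eqref{eq:gain} and $|u_0-h|\le2\delta^2$, this yields
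\[
\int_{-1}^1\big(u(0,s)-\rho|s|\big)\dd s\le-c\,\e\log(1/\delta)+C\delta^2\le-2c_1\e\log(1/\delta)
\]
for some $c_1>0$, provided $c_0$ is small. The integrand is even and non-increasing in $|s|$, because $|\partial_2u|\le\rho$. Hence $u(0,1)\le\rho-c_1\e\log(1/\delta)$. On $\{y_2=\rho\}$ we have $\pi^0=e^{(u(0,1)-\rho)/\e}\pi^{(0,1)}$. By symmetry,
\[
\pi^0\{|y_2|=\rho\}\le2\delta^{c_1}.
\]

\step{3. The interior is negligible}
On the rectangle $\{|x_1|\le\e/\delta,\ |x_2|\le\e/\rho\}\subset X$ we have $|x\cdot y|\le3\e$ and $|u(x)|\le3\e$, so $\pi^x\ge e^{-6}\pi^0$. Integrating over the rectangle gives
\[
\frac{\e^2}{\delta\rho}\,\pi^0(\operatorname{int}Y)\lesssim\mu(\operatorname{int}Y)=\tfrac14|Y|\lesssim\delta\rho .
\]
Thus $\pi^0(\operatorname{int}Y)\lesssim M^2\delta$. Combined with Step 2, this shows that $\pi^0\{|y_1|\ge\delta\}\ge1/2$ for small $\delta$. Since $\pi^0$ is symmetric,
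\[
\partial_{11}u(0)=\frac1\e\int y_1^2\dd\pi^0\ge\frac{\delta^2}{2\e}=\frac M2 .
\]
This completes the proof.\qed

\end{document}
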